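\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{rk}{Remark}

\newenvironment{namedThm}[1]{\begin{trivlist} \item[\hskip\labelsep
\textbf{#1}]\em}{\end{trivlist}}

\newcommand{\enref}[1]{\textup{(\ref{enum:#1})}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Amax}{\mathcal{A}}

\begin{document}

\title[Subnormal abelian subgroups]{Subnormal abelian subgroups and a
problem of Glauberman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p \geq 5$, a finite $p$-group with an abelian subgroup of order $p^n$
has one that is normal in its normal closure. Glauberman asked whether this
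remains true for $p=2$. We show that it does not, by means of a group of
order $2^{13}$, and that no fixed bound on the subnormal defect can take its
place. We also prove that defect $\lceil \log_2(n-3) \rceil + 1$ can be
achieved at every prime. For $p=2$ this bound is exact for infinitely
many~$n$, and is within one of the truth for all $n \geq 7$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A finite $p$-group with an abelian subgroup of order $p^n$ need not have a
normal abelian subgroup of that order, as Alperin discovered
\cite{Alperin}, \cite[p.~349]{Huppert}. For $p \geq 5$ the next best thing
is true: by work of Glauberman~\cite{Glauberman:Large} and of Alperin and
Glauberman~\cite{AG}, some abelian subgroup of order $p^n$ is normal in its
normal closure. Glauberman posed the two remaining primes as the two parts of
a problem in the Kourovka Notebook.

\begin{namedThm}{Glauberman's Problem (Problem 16.33 of \cite{Kourovka})}
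Let $G$ be a finite $p$-group with an abelian subgroup of order $p^n$, where
\textup{(a)} $p=3$ or \textup{(b)} $p=2$. Must $G$ have an abelian subgroup
$B$ of order $p^n$ such that $B \trianglelefteq \langle B^G \rangle$?
\end{namedThm}

\noindent
The \emph{defect} of a subgroup $B \leq G$ is the least $d$ for which there
is a chain
$B = G_d \trianglelefteq \cdots \trianglelefteq G_1 \trianglelefteq G_0 = G$.
So the problem asks for a subgroup of defect at most two. We answer part~(b)
in the negative, and show that the answer is still negative if two is
replaced by any other constant.

\begin{theorem}
\label{thm:main}
Let $e \geq 3$ and $k = 2^{e-1}$. There is a group $G$ of order $2^{2k+e+2}$
such that
\begin{enumerate}
\item
\label{enum:main-1}
$G$ has an elementary abelian subgroup of order $2^{k+3}$;
\item
\label{enum:main-2}
every abelian subgroup of defect less than $e$ in $G$ has order at most
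$2^{k+2}$.
\end{enumerate}
\end{theorem}

\noindent
For $e=3$ this is a group of order $2^{13}$ which has abelian subgroups of
order~$2^7$, none of them normal in its normal closure.

This raises the question of what defect can be guaranteed. Write $d_p(n)$ for
the least $d$ such that every finite $p$-group with an abelian subgroup of
order $p^n$ has an abelian subgroup of order $p^n$ and defect at most~$d$.
Thus $d_p(n) \leq 2$ for $p \geq 5$. Our second theorem determines $d_2(n)$
to within one.

\begin{theorem}
\label{thm:growth}
The function $d_p$ satisfies the following bounds.
\begin{enumerate}
\item
\label{enum:growth-1}
$d_p(n) \leq \lceil \log_2 (n-3) \rceil + 1$ for every prime $p$ and all
$n \geq 5$.
\item
\label{enum:growth-2}
$d_2(n) \geq \lfloor \log_2 (n-3) \rfloor + 1$ for all $n \geq 7$.
\end{enumerate}
In particular, $d_2(2^{e-1}+3) = e$ for every $e \geq 3$.
\end{theorem}

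\noindent
We deduce the upper bound from Proposition~\ref{prop:meta} in
Section~\ref{section:technical}. The group of Theorem~\ref{thm:main} is
defined in Section~\ref{section:group}. In Section~\ref{section:abelian} we
bound its abelian subgroups, and so obtain both Theorem~\ref{thm:main} and
the lower bound. We do not settle part~(a) of the problem: for $p=3$ our
only result is Theorem~\ref{thm:growth}\,\enref{growth-1}.

\begin{rk}
Most earlier work concerns defect one. Normal abelian subgroups of the
required order exist if $G$ is metabelian~\cite{Gillam}, or if $p$ is odd and
$n \leq 5$~\cite{KJ}; see \cite{Glauberman:NoNormal} for further
counterexamples and \cite{GCL} for recent progress. The closest precedent for
Theorem~\ref{thm:main} known to us is an example in~\cite{Glauberman:Large},
which shows that for $p=2$ the abelian subgroup $W$ in Thompson's Replacement
Theorem (stated below) cannot be allowed to have class two. We are not aware
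of an earlier logarithmic bound for $d_2(n)$ or $d_3(n)$.

Note that the problem allows abelian subgroups of any exponent. The
four-subgroups of a large dihedral $2$-group have large defect, but there is
also a normal cyclic subgroup of order four, so this is no counterexample.
\end{rk}

\section{Notation and known results}
\noindent
All groups are finite and act on the right. We write $x^g = g^{-1}xg$ and
$[x,g] = x^{-1}x^g$. When an abelian normal subgroup $W$ of $G$ is written
additively, these become $wg$ and $w(g-1)$ for $w \in W$. For a $p$-group
$G$, let $\Amax(G)$ be the set of abelian subgroups of greatest order.

Three standard facts will be used without further comment. First, a maximal
abelian normal subgroup of a $p$-group is its own centralizer. Secondly, a
normal subgroup of order $p^s$ in a $p$-group $G$ contains a chain of normal
subgroups of $G$ of orders $1,p,\ldots,p^s$, and $G$ centralizes the factors
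of any such chain. Thirdly, if $f \colon G \to \bar{G}$ is a surjective
homomorphism, then the defect of $f(B)$ in $\bar{G}$ is at most the defect of
$B$ in~$G$.

The next two theorems hold for all primes. They are needed only for the upper
bound.

\begin{namedThm}{Thompson's Replacement Theorem}
\emph{(\cite{Thompson}, \cite[Theorem~8.2.5]{Gorenstein})} \\
Let $G$ be a $p$-group, $A \in \Amax(G)$, and $W$ an abelian subgroup of $G$
normalized by~$A$. If $W$ does not normalize $A$, then there is
$A^* \in \Amax(G)$ such that $A \cap W$ is a proper subgroup of
$A^* \cap W$.
\end{namedThm}

\begin{namedThm}{Gillam's Theorem} \emph{(\cite{Gillam})} \\
If $G$ is a metabelian $p$-group, then some member of $\Amax(G)$ is normal
in~$G$.
\end{namedThm}

\section{A technical result on quadratic action}
\label{section:technical}

\begin{hypothesis}
\label{hypo:W}
Let $G$ be a $p$-group and $W$ an abelian normal subgroup with $C_G(W) = W$.
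Let $W_j \leq W$ \textup{(}$j \in \mathbb{Z}$\textup{)} be normal subgroups
of $G$ with
\[
[W_j,G] \leq W_{j-1} \leq W_j \quad \text{for all $j$.}
\]
Let $A \leq G$, $C \leq W$ and $r \geq 2$ satisfy
\[
[W,A] \leq C \leq C_W(A) \quad \text{and} \quad W_2 \leq C \leq W_r \, .
\]
For $m \geq 1$ put
\[
L(m) = \{ g \in G \mid \text{$(C \cap W_j)^g \leq C W_{j-m}$ for all
$j \in \mathbb{Z}$} \} \, .
\]
\end{hypothesis}

\begin{proposition}
\label{prop:meta}
Assume Hypothesis~\ref{hypo:W}, and let $d \geq 1$ satisfy $2^d \geq r-1$.
Then $A$ lies in a metabelian subgroup of defect at most $d$ in~$G$.
\end{proposition}

\noindent
The parameter $m$ measures how close the elements of $L(m)$ come to
normalizing~$C$. The proposition rests on the following lemma, by which $m$
more than doubles each time we pass to the normal closure of~$A$. We write
$W$ additively in the next two proofs.

\begin{lemma}
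\label{lemma:level}
Assume Hypothesis~\ref{hypo:W}, and let $m \geq 1$.
\begin{enumerate}
\item
\label{enum:level-1}
$L(m)$ is a subgroup of $G$, and $L(1) = G$.
\item
\label{enum:level-2}
If $g \in L(m)$ then $A^g \leq L(2m+1)$.
\item
\label{enum:level-3}
If $m \geq r-2$ then $L(m)$ normalizes $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
\enref{level-1}:
Let $g,h \in L(m)$ and $c \in C \cap W_j$. Write $cg = c' + w$ with
$c' \in C$ and $w \in W_{j-m}$. Both $cg$ and $w$ lie in $W_j$, so
$c' \in C \cap W_j$. Therefore $cgh = c'h + wh \in C + W_{j-m}$. Thus $L(m)$
contains $1$ and is closed under multiplication, and so is a subgroup of the
finite group~$G$. That $L(1) = G$ follows from $[W_j,G] \leq W_{j-1}$.

\enref{level-2}:
Let $a \in A$ and $c \in C \cap W_j$. By \enref{level-1} we have
$g^{-1} \in L(m)$, so $cg^{-1} = c' + w$ with $c' \in C$ and
$w \in W_{j-m}$. As $a$ centralizes $C$,
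\[
c\,a^g - c = cg^{-1}(a-1)g = w(a-1)g \, .
\]
The element $w(a-1)$ lies in $[W,A] \leq C$, and also in
$[W_{j-m},G] \leq W_{j-m-1}$. Since $g \in L(m)$, it follows that
$w(a-1)g \in C + W_{j-2m-1}$. Hence $c\,a^g \in C + W_{j-2m-1}$.

\enref{level-3}:
For $g \in L(m)$ we have
$Cg = (C \cap W_r)g \leq C + W_{r-m} \leq C + W_2 = C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meta}]
Put $G_0 = G$ and $G_{i+1} = \langle A^g \mid g \in G_i \rangle$, so that
$A \leq G_{i+1} \trianglelefteq G_i$ for all $i \geq 0$. Parts
\enref{level-1} and \enref{level-2} of Lemma~\ref{lemma:level} show by
induction that $G_i \leq L(2^{i+1}-1)$. Since $2^d - 1 \geq r-2$,
part~\enref{level-3} shows that $G_{d-1}$ normalizes~$C$.

Now $A$ centralizes $C$ and $W/C$. Hence so does $A^g$ for each
$g \in G_{d-1}$, and so does $G_d$. For $g,h \in G_d$ we therefore have
$(g-1)(h-1) = 0 = (h-1)(g-1)$ on~$W$, which means that $g$ and $h$ induce
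commuting automorphisms of~$W$. So $G_d' \leq C_G(W) = W$, and $G_d$ is the
required metabelian subgroup.
\end{proof}

\noindent
To apply the proposition we need a suitably placed member of $\Amax(G)$.

\begin{lemma}
\label{lemma:choice}
Let $G$ be a $p$-group, and let $U \leq W$ be abelian normal subgroups of $G$
with $\abs{U} = p^2$. Then some $A \in \Amax(G)$ contains $U$ and is
normalized by~$W$.
\end{lemma}

\begin{proof}
Let $A_0 \in \Amax(G)$, and suppose that $U \nleq A_0$. A Sylow $p$-subgroup
of $\operatorname{Aut}(U)$ has order~$p$, so $C_{A_0}(U)$ has index at most
$p$ in~$A_0$. The abelian group $C_{A_0}(U)U$ properly contains $C_{A_0}(U)$,
and hence belongs to $\Amax(G)$. So in any case some member of $\Amax(G)$
contains~$U$. Among these members choose $A$ with $\abs{A \cap W}$ as large
as possible. Then $W$ normalizes $A$ by Thompson's Replacement Theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}\,\enref{growth-1}]
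Let $G$ be a $p$-group with an abelian subgroup of order $p^n$, where
$n \geq 5$, and put $d = \lceil \log_2(n-3) \rceil \geq 1$. Let $W$ be a
maximal abelian normal subgroup, of order $p^s$ say. If $s \geq n$ then $W$
contains a normal subgroup of $G$ of order $p^n$, and we are done. So assume
that $s \leq n-1$. Then $C_G(W) = W \neq G$, so $W$ is not central and
$s \geq 2$.

Choose normal subgroups $1 = W_0 < W_1 < \cdots < W_s = W$ of $G$ with
$\abs{W_j} = p^j$. Put $W_j = 1$ for $j < 0$ and $W_j = W$ for $j > s$. By
Lemma~\ref{lemma:choice} there is $A \in \Amax(G)$ which contains $W_2$ and
is normalized by~$W$. Put $C = [W,A]W_2$. Then $C \leq A \cap W$, so $A$
centralizes~$C$. Moreover $C \leq W_{s-1}W_2 \leq W_{n-2}$. Thus
Hypothesis~\ref{hypo:W} holds with $r = n-2$, and $2^d \geq r-1$.

By Proposition~\ref{prop:meta}, $A$ lies in a metabelian subgroup $N$ of
defect at most~$d$. By Gillam's Theorem, $N$ has an abelian normal subgroup
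of order $\abs{A} \geq p^n$. This contains a normal subgroup of $N$ of
order~$p^n$, whose defect in $G$ is at most $d+1$.
\end{proof}

\section{The group}
\label{section:group}
\noindent
We adapt the construction used by Green and Lynd~\cite{GreenLynd} to refute
the Weakly Closed Conjecture, which they in turn trace back to Alperin's
example. They take the free group of class two and exponent~$3$ on a set
$\Omega$, and extend it by a $3$-group $Q$ of permutations of~$\Omega$. The
subgroups of interest can then be read off from the orbits of~$Q$.

We want a point stabilizer in $Q$ to contribute to an abelian subgroup of
greatest order. The derived subgroup of a free group of class two is
unsuitable for this, since the stabilizer centralizes too little of it. So we
identify all the commutators in one $Q$-orbit of pairs, and kill the others.
The result is the familiar group generated by involutions which anticommute
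along the edges of a graph. Our graph is a cycle.
\medskip

\noindent
Fix $e \geq 3$, and put $k = 2^{e-1} \geq 4$ and
$\Omega = \mathbb{Z}/2k\mathbb{Z}$. Let $H$ be the group with generators $z$
and $x_i$ ($i \in \Omega$), subject to the relations
\[
x_i^2 = z^2 = [x_i,z] = 1 \, , \qquad
[x_i,x_j] = \begin{cases} z & \text{if $i-j = \pm 1$,} \\
1 & \text{otherwise.} \end{cases}
\]
Put $V = H/\langle z \rangle$, written additively, and let $v_i \in V$ be the
image of~$x_i$.

\begin{lemma}
\label{lemma:H}
The group $H$ satisfies the following.
\begin{enumerate}
\item
\label{enum:H-1}
$\abs{H} = 2^{2k+1}$, the element $z$ is central of order two, and $V$ is an
$\mathbb{F}_2$-vector space with basis $\{v_i \mid i \in \Omega\}$.
\item
\label{enum:H-2}
Let $\beta$ be the alternating bilinear form on $V$ such that
$\beta(v_i,v_j) = 1$ precisely when $i-j = \pm 1$. Two elements of $H$
commute if and only if their images in $V$ are orthogonal with respect
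to~$\beta$.
\item
\label{enum:H-3}
Every abelian subgroup of $H$ has order at most $2^{k+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\enref{H-1}:
The relations show that $z$ is central of order at most two, and that $V$ is
elementary abelian and spanned by the $v_i$. It therefore suffices to find a
quotient of $H$ of order $2^{2k+1}$. Let $E$ be an elementary abelian
$2$-group whose basis consists of $z$ and the $x_i$ with $i$ even. Let $F$ be
an elementary abelian $2$-group whose basis consists of the $x_j$ with $j$
odd. Let $x_j \in F$ act on $E$ by multiplying $x_{j-1}$ and $x_{j+1}$ by
$z$, and fixing the other basis elements. These automorphisms are commuting
involutions, so they define an action of~$F$. The group $E \rtimes F$ has
order $2^{2k+1}$, and its generators satisfy the relations of~$H$.

\enref{H-2}:
As $H' = \langle z \rangle$ is central, the commutator map induces a bilinear
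map $V \times V \to \langle z \rangle \cong \mathbb{F}_2$. This agrees with
$\beta$ on the basis.

\enref{H-3}:
A vector $\sum_i \lambda_i v_i$ lies in the radical of $\beta$ if and only if
$\lambda_{j-1} = \lambda_{j+1}$ for all~$j$. So the radical has dimension
two, and a totally isotropic subspace has dimension at most
$2 + \frac12(2k-2) = k+1$. Now use~\enref{H-2}.
\end{proof}

\noindent
Let $Q = \langle \rho,\tau \rangle$ be the group of permutations of $\Omega$
generated by
\[
\rho \colon i \mapsto i+1 \qquad \text{and} \qquad
\tau \colon i \mapsto -i \, .
\]
It is dihedral of order $4k = 2^{e+1}$. We call the powers of $\rho$
rotations, and the maps $i \mapsto c-i$ reflections. A nontrivial rotation
has no fixed point. The reflection $i \mapsto c-i$ has two fixed points if
$c$ is even, and none if $c$ is odd.

The relations of $H$ are preserved when $Q$ permutes the subscripts. So $Q$
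acts on $H$, permuting the $x_i$ and fixing~$z$. We define
\[
G = H \rtimes Q \, ,
\]
a group of order $2^{2k+e+2}$, and write $\pi \colon G \to Q$ for the
projection.

\begin{lemma}
\label{lemma:Q}
If $\sigma \in Q$ is a reflection, then $\langle \sigma \rangle$ has defect
at least $e$ in~$Q$.
\end{lemma}

\begin{proof}
Let $\langle \sigma \rangle = Q_d \trianglelefteq \cdots \trianglelefteq
Q_0 = Q$. If $j < d$ and $\rho^{2^j} \in Q_j$, then $Q_{j+1}$ contains
$[\rho^{2^j},\sigma] = \rho^{-2^{j+1}}$. By induction the rotation
$\rho^{2^d}$ lies in $\langle \sigma \rangle$, and so it is trivial. Since
$\rho$ has order $2^e$, we have $d \geq e$.
\end{proof}

\section{The abelian subgroups of \texorpdfstring{$G$}{G}}
\label{section:abelian}
\noindent
We keep the notation of Section~\ref{section:group}. For $X \leq Q$ let
$o(X)$ denote the number of orbits of $X$ on~$\Omega$.

\begin{lemma}
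\label{lemma:orbits}
Let $B \leq G$ be abelian, and put $X = \pi(B)$. Then
\[
\log_2 \abs{B} \leq \log_2 \abs{X} + o(X) + 1 \, .
\]
\end{lemma}

\begin{proof}
The group $H$ acts trivially on $V$, so $B$ acts on $V$ through~$X$. As $B$
is abelian, the image of $B \cap H$ in $V$ lies in $C_V(X)$. Since $V$ is the
permutation module on $\Omega$, this subspace has dimension $o(X)$. Hence
$\abs{B \cap H} \leq 2^{o(X)+1}$. Finally
$\abs{B} = \abs{X} \cdot \abs{B \cap H}$.
\end{proof}

\begin{theorem}
\label{thm:abelian}
Let $G = H \rtimes Q$ be as above.
\begin{enumerate}
\item
\label{enum:abelian-1}
The subgroup
\[
A = \langle \tau, \, z, \, x_0, \, x_k, \, x_i x_{-i} \mid
1 \leq i \leq k-1 \rangle
\]
is elementary abelian of order $2^{k+3}$.
\item
\label{enum:abelian-2}
Let $B \leq G$ be abelian with $\abs{B} > 2^{k+2}$. Then $\abs{B} = 2^{k+3}$,
and $\pi(B)$ is generated by a reflection with two fixed points.
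\item
\label{enum:abelian-3}
Every such $B$ has defect at least $e$ in $G$.
\end{enumerate}
In particular, Theorem~\ref{thm:main} holds.
\end{theorem}

\begin{proof}
\enref{abelian-1}:
Two generators $x_i,x_j$ commute whenever $i$ and $j$ have the same parity.
So each $x_i x_{-i}$ is an involution centralized by~$\tau$. The involutions
$z$, $x_0$ and $x_k$ are also centralized by $\tau$, and they commute with
each other because $k$ is even. If $v \in V$ is fixed by $\tau$, then the
$\tau$-invariance of $\beta$ gives
\[
\beta(v, v_i + v_{-i}) = \beta(v,v_i) + \beta(v\tau, v_i) = 0 \, .
\]
By Lemma~\ref{lemma:H}\,\enref{H-2}, $x_i x_{-i}$ therefore commutes with all
the listed generators that lie in~$H$. So $A$ is elementary abelian. The
$k+1$ vectors $v_0$, $v_k$ and $v_i + v_{-i}$ are linearly independent, so
$\abs{A \cap H} = 2^{k+2}$ and $\abs{A} = 2^{k+3}$.

\enref{abelian-2}:
Put $X = \pi(B)$. By Lemma~\ref{lemma:H}\,\enref{H-3} we have $X \neq 1$. The
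centralizer in $Q$ of a reflection $\sigma$ is the four-group
$\langle \sigma, \rho^k \rangle$. Since $X$ is abelian, this leaves four
cases, and in each of them we apply Lemma~\ref{lemma:orbits}.
\begin{itemize}
\item
$X$ is a group of rotations, of order $2^j$ with $1 \leq j \leq e$. Then
$o(X) = 2^{e-j}$. The sequence $j + 2^{e-j}$ is non-increasing in this range,
so $\log_2 \abs{B} \leq 1 + 2^{e-1} + 1 = k+2$.
\item
$X = \langle \sigma, \rho^k \rangle$ for a reflection~$\sigma$. Then $\rho^k$
fixes no point, and each of the two reflections in $X$ fixes at most two. The
orbit counting formula gives $o(X) \leq \frac14(2k+4) = \frac{k}{2} + 1$. So
$\log_2 \abs{B} \leq \frac{k}{2} + 4$, which is at most $k+2$ because
$k \geq 4$.
\item
$X$ is generated by a reflection with no fixed point. Then $o(X) = k$ and
$\log_2 \abs{B} \leq k+2$.
\item
$X$ is generated by a reflection with two fixed points. Then $o(X) = k+1$ and
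$\log_2 \abs{B} \leq k+3$.
\end{itemize}
Only the last case is compatible with $\abs{B} > 2^{k+2}$.

\enref{abelian-3}:
The defect of $B$ in $G$ is at least that of $\pi(B)$ in $Q$. By
\enref{abelian-2} and Lemma~\ref{lemma:Q}, this is at least~$e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}\,\enref{growth-2}]
Given $n \geq 7$, put $e = \lfloor \log_2(n-3) \rfloor + 1$. Then $e \geq 3$
and $k = 2^{e-1} \leq n-3$. Let $Z$ be an abelian group of order $2^{n-k-3}$.
The group $G \times Z$ contains the abelian subgroup $A \times Z$ of
order~$2^n$. Any abelian subgroup of order $2^n$ in $G \times Z$ projects
onto an abelian subgroup of order at least $2^{k+3}$ in~$G$. By
Theorem~\ref{thm:abelian}\,\enref{abelian-3} it therefore has defect at
least~$e$.
\end{proof}

\noindent
In $G$ itself, insisting on small defect costs only a factor of two in the
order. Direct powers show that in general the loss can be a fixed power of
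the order.

\begin{corollary}
\label{cor:powers}
Let $d \geq 2$ and $m \geq 1$. There is a $2$-group which has an elementary
abelian subgroup of order $2^{(2^d+3)m}$, and in which every abelian subgroup
of defect at most $d$ has order at most $2^{(2^d+2)m}$.
\end{corollary}

\begin{proof}
Take $e = d+1$, so that $k = 2^d$, and consider $A^m \leq G^m$. Let
$B \leq G^m$ be abelian of defect at most~$d$. Each of its $m$ projections is
abelian of defect less than $e$ in $G$, and so has order at most $2^{k+2}$.
As $B$ lies in the product of these projections,
$\abs{B} \leq 2^{(k+2)m}$.
\end{proof}

\end{document}
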